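\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Convergence rates for a vertical oscillating Neumann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feldman and Huang proved that the heat equation with the Neumann condition $\pt_1u=f(u/\ep)$ homogenizes to a flow with rate-independent pinning. We show that, for Lipschitz data in dimension $d\ge2$, the error at time $t$ is at most $(\ep\sqrt t)^{1/(d+1)}$ times a power of $|\log\ep|$. The same holds when a Lipschitz load is added to the Neumann condition. For every non-constant $f$ the bound is attained, up to the logarithm, at $t\sim\ep^{2/d}$, so there is no dimension-free algebraic rate. With a load and $d\ge3$ it is also attained at $t=1$, and the optimal uniform exponent is $1/(d+1)$.
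\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the speed of convergence, as $\ep\to0$, of the solutions to
\begin{equation}\label{e.main}
\begin{cases}
\pt_tu^\ep=\Delta u^\ep&\text{in }B_1^+\times(0,T]\\
\pt_1u^\ep=f(u^\ep/\ep)+k(x',t)&\text{on }B_1'\times(0,T]\\
u^\ep=g&\text{on the rest of the parabolic boundary.}
\end{cases}
\end{equation}
Here $x=(x_1,x')\in\R^d$ with $d\ge2$, $B_1^+=B_1\cap\{x_1>0\}$, $B_1'=B_1\cap\{x_1=0\}$, and $f$ is $1$-periodic. The graph of $u^\ep$ models an interface whose contact line slides along a striped wall, and $k$ is a load on the contact line.

The case $k=0$ was homogenized by Feldman and Huang \cite[Theorems 1.1 and 6.1]{FH}. For H\"older continuous $f$ and continuous $g$ they prove that $u^\ep$ converges uniformly to the unique viscosity solution, in the sense of \cite[Definition 5.1]{FH}, of
\begin{equation}\label{e.limit}
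\pt_tu=\Delta u\ \text{ in }B_1^+\times(0,T],\qquad \pt_1u\in\pt\mathcal R(\pt_tu;\nabla'u)\ \text{ on }B_1'\times(0,T].
\end{equation}
The subdifferential is in the first variable, $\mathcal R(\tau;p)=\avg f\tau$ for $p\ne0$, and $\mathcal R(\tau;0)=\max_z\tau f(z)$. So the contact slope equals the mean $\avg f$ except on facets, where it is pinned in $[\min f,\max f]$. Their proof is by half relaxed limits and gives no rate.

Our main result is an algebraic rate. Fix $\alpha\in(0,1)$ and $A\ge1$, and assume
\begin{equation}\label{e.data}
\|f\|_{C^\alpha(\R)}\le A,\qquad\|k\|_{C^{0,1}(B_1'\times[0,T])}\le A,\qquad\|g\|_{C^{0,1}(\overline{B_1^+}\times[0,T])}\le A.
\end{equation}
We need neither compatibility of the data nor nondegeneracy of $f$.

\begin{theorem}\label{t.rate}
Under \eqref{e.data} there is a continuous function $u$ such that, for $0<\ep\le1/2$, every solution of \eqref{e.main} satisfies
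\[
|u^\ep(x,t)-u(x,t)|\le C|\log\ep|^{23}\big(\ep\sqrt t\big)^{\frac1{d+1}}\qquad\text{on }\overline{B_1^+}\times[0,T],
\]
with $C=C(d,\alpha,A,T)$. If $k=0$ then $u$ is the viscosity solution of \eqref{e.limit} with data $g$.
\end{theorem}

We call $u$ the \emph{homogenized solution} for $(f,k,g)$. The result of \cite{FH} is used only for the last sentence of the theorem.

The dependence of the exponent on the dimension is real, already without a load.

\begin{theorem}\label{t.lower1}
Let $d\ge2$, $k=0$, and let $f\in C^\alpha(\R)$ be $1$-periodic and non-constant. There are positive constants $A,c,c_1$, depending on $d$ and $f$, such that for every small $\ep$ there is $g$ satisfying \eqref{e.data} for which
\[
\max_x|u^\ep-u|(x,t_1)\ge c\,\ep^{\frac1d}\qquad\text{at }t_1=c_1\ep^{2/d}.
\]
\end{theorem}

Since $\ep^{1/d}\sim(\ep\sqrt{t_1})^{1/(d+1)}\sim\sqrt{t_1}$, this matches Theorem \ref{t.rate}. It identifies $\ep^{2/d}$, up to logarithms, as the time at which homogenization starts to improve on the trivial bound $C\sqrt t$. In the full class \eqref{e.data} the estimate is also optimal at times of order one.

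\begin{theorem}\label{t.lower2}
Let $d\ge3$ and $T=1$. There are positive constants $A,c$, depending on $d$, such that for every small $\ep$ there are $f,k,g$ satisfying \eqref{e.data}, with $k$ independent of time, for which
\[
\max_x|u^\ep-u|(x,1)\ge c\,\ep^{\frac1{d+1}}.
\]
\end{theorem}

Thus for $d\ge3$ and $A$ large the worst error over \eqref{e.data} is $\ep^{1/(d+1)}$ up to a power of $|\log\ep|$. Both lower bounds concern estimates that are uniform in the data: the examples depend on $\ep$, and in Theorem \ref{t.lower2} so does the amplitude of $f$. If $d=2$, or if one restricts to $k=0$, our results place the best uniform exponent on $[0,T]$ between $1/(d+1)$ and $1/d$, and we do not determine it. The power of the logarithm has not been optimized.

\subsection{Steps, facets and the dimension}

Here is an informal explanation of the exponents. The trace of $u^\ep$ on $B_1'$ resembles a staircase with steps of height $\ep$. A facet rises when steps, created at one place, sweep across it. In the limit this takes no time, but for $\ep>0$ a step under a force $\mu$ has speed about $\mu/\ep$. A facet of width $\delta$ can wind through $\delta^{1-d}$ boxes of side $\delta$. If each box holds one step, the far end lags by $\ep\delta^{1-d}$. If the two ends are a distance $\delta$ apart, this lag changes the force by $\ep\delta^{-d}$. The change is of order one when $\delta=\ep^{1/d}$, which is the situation of Theorem \ref{t.lower1}. It is of order $\delta$ when $\delta=\ep^{1/(d+1)}$, which is the situation of Theorem \ref{t.lower2}.

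The proof of Theorem \ref{t.rate} meets two difficulties. First, the effective boundary condition is discontinuous at $\nabla'u=0$, and we need barriers at slopes that vanish with $\ep$. We obtain them by sliding a local energy minimizer. Second, the motion of a facet is nonlocal. We double the variables to compare two oscillating solutions with each other, and then follow a facet box by box, losing only about $\ep$ in each box.

\subsection{Literature}

The closest work is \cite{FH}, and we know of no earlier rate for this problem. We borrow three ideas from it: energy minimizers as barriers, the barrier at a level where $f$ is maximal, and moving a contact point along a facet \cite[Sections 6.2, 6.3 and 7]{FH}. Related arguments for stationary facets appear in \cite{FS,FH2}. The comparison of a minimizer with its integer translates comes from the theory of plane-like minimizers \cite{CL}. For the emergence of rate-independent dissipation from wiggly energies see \cite{Mielke}.

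The use of doubled variables to get rates in homogenization goes back to Capuzzo-Dolcetta and Ishii \cite{CI}. For first order equations periodic in $u/\ep$, Achdou and Patrizi \cite{AP} prove the rate $\ep^{1/3}$, and Mitake, Ni and Tran \cite{MNT} find the optimal rate for convex Hamiltonians. These exponents do not depend on the dimension. Cesaroni, Dirr and Novaga \cite{CDN} study a semilinear heat equation whose effective operator is also discontinuous in the gradient. The picture of moving steps is familiar from the Peierls--Nabarro model \cite{MP,PS}.

\subsection{Organization of the paper}

Section \ref{s.prelim} fixes notation and states three estimates, which are proved in Appendix \ref{s.app}. Section \ref{s.barrier} constructs the barrier. Section \ref{s.homog} derives Theorem \ref{t.rate} from a quantitative comparison principle, which is proved in Section \ref{s.comparison}. Section \ref{s.lower} contains the lower bounds.

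\section{Preliminaries}\label{s.prelim}

\subsection{Notations}
\begin{itemize}[leftmargin=2em]
\item We write $n=d-1$ and $M=\max f$. After subtracting $\avg fx_1$ from $u^\ep$ and $g$, we assume $\avg f=0$.
\item The \emph{base} of a domain is the part of its boundary in $\{x_1=0\}$. The term \emph{parabolic boundary} will exclude the relative interior of the base. We set
\[
\Sa(H,\rho,\tau)=\{0\le x_1\le H,\ |x'|\le\rho,\ -\tau\le t\le0\}.
\]
\item Solutions of \eqref{e.main} are continuous on the closed domain, and $\nabla u^\ep$ is continuous up to $B_1'\times(0,T]$. They exist by standard parabolic theory. We do not use uniqueness.
\item The parameter $\ell$ is always large in terms of $d,\alpha,A,T$. In Sections \ref{s.barrier}--\ref{s.comparison}, $X\ll Y$ means that $X/Y\to0$ as $\ell\to\infty$, uniformly in the other parameters.
\item The problem is invariant under $(u,f,k)\mapsto(-u,-f(-\,\cdot),-k)$. So each statement about lower bounds has a mirror image for upper bounds.
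\end{itemize}
We often argue by \emph{first contact}. Suppose $W$ is supercaloric and $W>u^\ep$ on the parabolic boundary of a region. If $W>u^\ep$ fails in the region, then at the first time of contact there is a base point with $W=u^\ep$ and $\pt_1W\ge\pt_1u^\ep$. This is impossible if $\pt_1W<f(W/\ep)+k$ there.

\subsection{Moduli of continuity and thin slabs}

\begin{lemma}\label{l.linear}
Let $w$ be caloric in $B_1^+\times(0,T]$, with $|\pt_1w|\le L$ on the base. Suppose $w=g$ on the parabolic boundary, where $g$ is $L$-Lipschitz. Then
\[
|w(x,t)-w(y,s)|\le CL\Big(|x-y|\log\big(2+|x-y|^{-1}\big)+|t-s|^{1/2}\Big).
\]
\end{lemma}

Above the scale $\ep$, solutions of \eqref{e.main} are more regular in time.

\begin{lemma}\label{l.time}
Under \eqref{e.data}, for $\ep\le1/2$,
\[
|u^\ep(x,t)-u^\ep(y,s)|\le C|\log\ep|^2\big(\ep+|x-y|+|\sqrt t-\sqrt s|\big).
\]
\end{lemma}

The next lemma turns a difference quotient at height $H$ into a normal slope.

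\begin{lemma}\label{l.slab}
Let $H\ge e^{-\ell}$. In $\Sa(H,\rho+\ell^2H,\tau+\ell^2H^2)$ let $v$ be caloric and let $\varphi(x',t)$ be smooth, with $|\pt_t\varphi-\Delta\varphi|\le K$ and $|v-\varphi|+|a|H\le e^\ell$. If $v\ge\varphi$ on $\{x_1=0\}$ and $v\ge\varphi+aH$ on $\{x_1=H\}$, then
\[
v\ge\varphi+(a-KH-e^{-\ell})x_1\qquad\text{in }\Sa(H,\rho,\tau).
\]
\end{lemma}

\section{A moving barrier}\label{s.barrier}

We first build a stationary bump over an arbitrary plane, in microscopic variables. Put $\omega(s)=\min\{s^{-1/2},s^{-1}\}$.

\begin{lemma}\label{l.bump}
There is $C=C(d,\|f\|_\infty)$ with the following property. Let $0<\mu\le1$ and $r\ge2$ satisfy $\mu r\ge C\log r$, let $p\in\R^n$, and let $Q=(0,r)\times(-r,r)^n$. There is a harmonic function $z\in C(\overline Q)$, which is $C^1$ up to the open base and vanishes on the other faces, such that
\[
5\le\max z\le7,\qquad|\nabla z|\le C\omega(x_1),\qquad\pt_1z\ge f(p\cdot x'+z)-\mu\ \text{ at base points where }z\ge0.
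\]
\end{lemma}

\begin{proof}
Let $Q'$ be the base, $F$ a primitive of $f$, and $G(z)=(\|f\|_\infty+1)\big((z-6)_+^2+z_-^2\big)$. Note that $F$ is $1$-periodic. Let $z$ minimize
\[
J(z)=\frac12\int_Q|\nabla z|^2+\int_{Q'}\big[F(p\cdot x'+z)-\mu z+G(z)\big]
\]
among $H^1$ functions vanishing on $\pt Q\setminus Q'$. Truncation shows that $-1\le z\le7$. So $z$ is harmonic with the bounded Neumann data $\pt_1z=f(p\cdot x'+z)-\mu+G'(z)$, and $G'(z)\ge0$ where $z\ge0$. Reflect $z$ oddly across the other faces. The $C^{1/2}$ estimate up to the base and the interior gradient estimate give $|\nabla z|\le C\omega(x_1)$. The Neumann data are then H\"older continuous, so $z$ is $C^1$ up to $Q'$.

Suppose $\max z<5$. We compare $z$ with $z+\chi$, where
\[
\chi=\Big(1-\frac{x_1}r\Big)\min\Big\{1,\frac{\dist(x',\pt Q')}{1+x_1}\Big\}.
\]
On the base $G(z+\chi)\le G(z)$ and $\int_{Q'}\chi\ge r^n$. Also $\chi=1$ off a set of measure $Cr^{n-1}$, and the $F$ term is unchanged where $\chi=1$. In $Q$ we have $|\nabla\chi|\le C\omega(x_1)$, and $\int|\nabla\chi|\,dx'\le Cr^{n-1}$ for each $x_1$. Hence
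\[
0\le J(z+\chi)-J(z)\le Cr^{n-1}\Big(1+\int_0^r\omega\Big)-\mu r^n\le r^{n-1}(C\log r-\mu r).
\]
This is a contradiction if the constant in the hypothesis is large.
\end{proof}

Sliding the bump gives a quantitative form of conditions (a) and (b) in \cite[Definition 5.1]{FH}.

\begin{lemma}\label{l.move}
Let $e^{-\ell}\le\mu\le1$, $h\ge2d\ell^2\ep/\mu$ and $P=p_0+p\cdot x'+bt$. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $b<0$, and $\Sa=\Sa(h,h,8\ep/|b|)$;
\item $p\ne0$, $|b|\le L$, $0<L(h+\ell\ep/|p|)\le\mu/\ell$, and $\Sa=\Sa(h,h+16\ep/|p|,8\ep/L)$.
\end{enumerate}
Let $v$ be caloric in $\Sa$, with $\pt_1v\le f(v/\ep)+a$ on the base and $v\ge P-\ep+(a+\mu)x_1$ in $\Sa$. Then $v(0,0)>p_0$.
\end{lemma}

\begin{proof}
Set $q=0$ in case (i) and $q=-2Lp/|p|^2$ in case (ii). Then $\beta=-(b+p\cdot q)$ equals $|b|$ in case (i) and is at least $L$ in case (ii). Take $z$ from Lemma \ref{l.bump}, with $\mu/2$ in place of $\mu$ and $r=\ell^2/\mu$. It is maximal at a base point $y^*$. Let $Y=(x_1/\ep,\,y^*+(x'-qt)/\ep)$. The region $\{Y\in\overline Q,\ -8\ep/\beta\le t\le0\}$ lies in $\Sa$, and on it we define
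\[
W=\ep\big(z(Y)+p\cdot Y'+j\big)+(a+\mu)x_1+\zeta(x_1).
\]
Here $j\in\Z$ is chosen so that $\vartheta=\ep(p\cdot y^*+j)-p_0\in[-3\ep,-2\ep)$, and
\[
\zeta''=|q|\big(|p|+C\omega(x_1/\ep)\big),\qquad\zeta(0)=\zeta'(\ep r)=0.
\]
Then $\pt_tW-\Delta W=-q\cdot(p+\nabla'z)-\zeta''\le0$. Moreover $\zeta\le0$ and $\zeta'(0)\ge-\mu/4$, since in case (ii) we have $|\zeta'(0)|\le CL(h+\ell\ep/|p|)$. We can rewrite $W$ as
\[
W=P+(a+\mu)x_1+\ep z(Y)+\vartheta+\beta t+\zeta.
\]
So $W<v$ wherever $z\le0$, and also at $t=-8\ep/\beta$. At a first contact on the base we would have $z>0$, and then $\pt_1W\ge f(W/\ep)+a+\mu/4>\pt_1v$, which is impossible. Therefore $v(0,0)>W(0,0)\ge p_0+2\ep$.
\end{proof}

\section{Quantitative homogenization of the parabolic flow}\label{s.homog}

The following comparison principle allows the two solutions to have different periods.

\begin{proposition}\label{p.comparison}
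Let $R\ge1/\ell$, $e^{-\ell}\le\ep\le1$, and $\ep_1,\ep_2\in[\ep/2,\ep]$. Let $k$ be $\ell$-Lipschitz with $|k|\le A$. Let $u,v$ be caloric in $B_R^+\times(1,2]$, with
\[
\pt_1u=f(u/\ep_1)+k\quad\text{and}\quad\pt_1v=f(v/\ep_2)+k\qquad\text{on the base}.
\]
Suppose that both $w=u$ and $w=v$ satisfy
\begin{equation}\label{e.modulus}
|w(x,t)-w(y,s)|\le\ell^3(\ep+|x-y|+|t-s|).
\end{equation}
If $u\le v+E$ on the parabolic boundary, then $u\le v+E+\ell^{23}(\ep R^n)^{1/(d+1)}$ everywhere.
\end{proposition}

We postpone its proof to the next section and apply it first.

\begin{proof}[Proof of Theorem \ref{t.rate}]
Let $u^{\ep_1},u^{\ep_2}$ be solutions with $\ep_1,\ep_2\in[\ep/2,\ep]$, and put $e(t)=\max_x|u^{\ep_1}-u^{\ep_2}|(x,t)$. We claim that
\begin{equation}\label{e.cauchy}
e(t)\le C|\log\ep|^{23}(\ep\sqrt t)^{1/(d+1)}.
\end{equation}
Lemma \ref{l.linear} gives $e(t)\le C\sqrt t$. So we may assume that $\ep$ is small and $t\ge\ep^{2/d}$. Let $\ell=2|\log\ep|$ and $t_j=2^{-j}t$, and let $J$ be the last index with $t_J\ge\ep^{2/d}$.

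For $1\le j\le J$, rescale both solutions by $w\mapsto t_j^{-1/2}w(t_j^{1/2}x,t_js)$. This replaces $\ep$ by $\ep t_j^{-1/2}$ and the radius by $R=t_j^{-1/2}$. Lemma \ref{l.time} gives \eqref{e.modulus} for times in $[1,2]$. Applying Proposition \ref{p.comparison} in both directions and scaling back, we get
\[
e(t_{j-1})\le e(t_j)+\ell^{23}t_j^{1/2}\big(\ep t_j^{-d/2}\big)^{\frac1{d+1}}=e(t_j)+\ell^{23}\big(\ep\sqrt{t_j}\big)^{\frac1{d+1}}.
\]
Since $e(t_J)\le C\ep^{1/d}\le C(\ep\sqrt t)^{1/(d+1)}$, summing in $j$ proves \eqref{e.cauchy}.

Now sum \eqref{e.cauchy} over the periods $2^{-i}\ep$. This shows that the whole family of solutions converges uniformly as $\ep\to0$, at the stated rate. For $k=0$ the limit solves \eqref{e.limit} by \cite[Theorem 6.1]{FH}.
\end{proof}

\section{The quantitative comparison principle}\label{s.comparison}

We outline the argument first. After doubling the variables, Lemma \ref{l.move} excludes a maximum at which the tangential slope is appreciable. At a flat maximum we may assume that $u$ is rising. We follow the set where $u$ has just reached a level at which $f=M$, and show that $v$ stays almost in contact with $u$ along this set. Where the level was reached first, $u$ has the largest possible normal slope, and $v$ would need a larger one.

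\begin{proof}[Proof of Proposition \ref{p.comparison}]
In this proof $x,y,z$ denote tangential variables. Set
\[
\delta=\ell^2(\ep R^n)^{\frac1{d+1}},\quad\mu=\ell^{20}\delta,\quad\eta=\ell^{10}\delta^2,\quad\lambda=\ell^{-2}\delta,\quad H=\ell^{-4}\delta,\quad h=\ell^3\ep/\mu,\quad L=\ell^5.
\]
We must show that $u\le v+E+\ell\mu$. Since $\pt_1(u-v)$ is bounded on the base, $u\le v+E+C$. So we may assume $\mu\le1$. Then
\begin{equation}\label{e.scales}
\ep\le\delta^{d+1}\le\delta^3,\qquad h\le\ell^{-17}\delta^2,\qquad h^2\le\ell^{-34}\delta\ep,\qquad\mu H=\ell^6\eta.
\end{equation}
Lemma \ref{l.move} will always be used with this $h$ and $L$, with period $\ep_1$ or $\ep_2$, and with $\mu/8$ in place of $\mu$. The crude bound by $e^\ell$ required in Lemma \ref{l.slab} will always follow from \eqref{e.modulus}.

\medskip\noindent\emph{Step 1: Doubling the variables.}
Let $\psi(\xi)=\eta\cosh(|\xi|/\delta)$, for $\xi$ in $\R^n$ or $\R$, and consider
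\[
\Phi=u(x_1,y,s)-v(x_1,x,t)-\psi(y-x)-\psi(s-t)+\mu\tanh x_1-\mu(s+t).
\]
If $\max\Phi\le E$ we are done. Suppose that $\max\Phi>E$, and let $(\bar x_1,y_0,s_0,x_0,t_0)$ be a maximum point. Since $s_0+t_0\ge2$,
\begin{equation}\label{e.gap}
u(\bar x_1,y_0,s_0)-v(\bar x_1,x_0,t_0)>E+\mu.
\end{equation}
Put $\xi_0=y_0-x_0$, $\sigma_0=s_0-t_0$ and $m=\max\{|\xi_0|,|\sigma_0|\}/\delta$. Replacing $(y_0,s_0)$ by $(x_0,t_0)$ and using \eqref{e.modulus} gives $\eta\cosh m\le C\ell^3\delta(1+m)$. As $\delta\ge e^{-\ell/3}$, it follows that
\[
m\le\ell,\qquad|\nabla\psi(\xi_0)|+|\psi'(\sigma_0)|\le C\ell^4.
\]
Since $\ell^5\delta\ll\mu$, \eqref{e.modulus} also gives the following.
\begin{itemize}
\item[$(\ast)$] If two space-time points $X,X'$ are within $\ell^2\delta$ of each other and $u(X)-v(X')\ge E+\mu/2$, then both are at distance at least $\ell^2\delta$ from the parabolic boundary.
\end{itemize}
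This applies at the maximum. For fixed $y-x$ and $s-t$ the function $\Phi$ is strictly subcaloric, so $\bar x_1=0$. Define
\[
U(x_1,y,s)=u(x_1,y_0+y,s_0+s)-u(0,y_0,s_0),\qquad V(x_1,x,t)=v(x_1,x_0+x,t_0+t)-v(0,x_0,t_0).
\]
For $x_1\le1$, maximality gives
\begin{equation}\label{e.max}
U(x_1,y,s)-V(x_1,x,t)\le\psi(\xi_0+y-x)-\psi(\xi_0)+\psi(\sigma_0+s-t)-\psi(\sigma_0)+\mu(s+t)-\tfrac34\mu x_1.
\end{equation}
Write $k_z=k(x_0+z,t_0)$. Within distance $3\delta$ of $(z,0)$, the loads for $U$ and $V$ differ from $k_z$ by at most $C\ell^2\delta\le\mu/100$.

\medskip\noindent\emph{Step 2: The maximum is flat.}
Suppose $|\xi_0|\ge\delta$. Let $p=\nabla\psi(\xi_0)$ and $P=p\cdot x+\psi'(\sigma_0)t$. Then $|p|\ge\eta/\delta$, and $|D^2\psi|\le C|p|/\delta$ within $\delta$ of $\xi_0$. Let $\rho=2\ell^2h+16\ep/|p|\ll\delta$. For $|x|,|y|\le\rho$ and $s,t\in[-\ep,0]$, the Taylor remainders in \eqref{e.max} are at most
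\[
C|p|\rho^2/\delta+C\ell^4\ep^2/\delta\le C\ell^8h^2/\delta+C\ep^2/\eta+C\ell^4\ep^2/\delta\ll\ep.
\]
Hence, for these points,
\[
(U-P)(x_1,y,s)\le(V-P)(x_1,x,t)+\ep/4-\tfrac34\mu x_1.
\]
Taking one point at the origin shows that $U\le P+\ep/4$ and $V\ge P-\ep/4$ on the base of $\Sa(h,\rho,\ep)$. Since $\mu h=\ell^3\ep$, at least one of the inequalities
\[
V\ge P+(k_0+\mu/4)h,\qquad U\le P+(k_0-\mu/4)h
\]
holds on the whole face $\{x_1=h\}$. In the first case Lemma \ref{l.slab} gives
\[
V\ge P-\ep/4+(k_0+\mu/5)x_1\qquad\text{in }\Sa(h,h+16\ep/|p|,8\ep/L).
\]
Also $L(h+\ell\ep/|p|)\le2L\delta^2\ll\mu/\ell$. So Lemma \ref{l.move}(ii) gives $V(0)>0$, which is false. The second case is the mirror image. Thus $|\xi_0|<\delta$.

\medskip\noindent\emph{Step 3: High cubes and good cubes.}
The symmetry $(u,v)\mapsto(-v,-u)$ changes the sign of $\sigma_0$, so we assume $\sigma_0\ge0$. Put
\[
b=\psi'(\sigma_0)+\mu\in[\mu,L/2],\qquad\tau=\ell^2\eta/b\in[\ell^7\delta^2,\ell^{-8}\delta].
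\]
Within $\delta$ of $\sigma_0$ we have $\psi''\le3b/\delta$, and $b\tau^2/\delta\ll\eta$. So for $|x-y|\le4\delta$, $s,t\in[-\tau,0]$ and $x_1\le1$, \eqref{e.max} gives
\begin{equation}\label{e.flat}
U(x_1,y,s)-bs\le V(x_1,x,t)-bt+C\eta-\tfrac34\mu x_1.
\end{equation}

Choose $U_*\in(-\ep,0]$ with $f\big((u(0,y_0,s_0)+U_*)/\ep_1\big)=M$. For $z\in\lambda\Z^n$ let $Q_z$ be the closed cube of side $\lambda$ centered at $z$. Two cubes are \emph{neighbors} if they intersect. Call $z$ \emph{high} if $U(0,y,s)\ge U_*$ at some point of $Q_z\times[-\tau,0]$ in the domain of $U$. Let $D_z=\overline{B'_{2\delta}(z)}\times[-\tau,0]$. When $U$ and $V$ are defined on $[0,H]\times D_z$, set
\[
\theta(z)=\min\big\{V(0,x,t)-2bt+\ell\ep\cosh(|x-z|/\lambda)\ ;\ |x-z|\le\delta,\ -\tau\le t\le0\big\}.
\]
Call $z$ \emph{good} if it is high, $\theta(z)$ is defined, and $\theta(z)\le\eta$. The origin is good, with $\theta(0)\le\ell\ep$.

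Let $z$ be good. Then $U\ge-\ep$ at one point of $\{0\}\times D_z$ and $V\le\eta$ at another. By \eqref{e.gap} and $(\ast)$, $\theta$ is defined at all neighbors of $z$. Inserting these two points in \eqref{e.flat} gives
\begin{equation}\label{e.trace}
U(0,y,s)\le bs+C\eta\quad\text{and}\quad V(0,x,t)\ge bt-C\eta\qquad\text{on }D_z.
\end{equation}
Let $a_z=H^{-1}\max_{D_z}U(H,\cdot)$. Since $b\tau+C\eta\ll\mu H$, \eqref{e.flat} also gives
\begin{equation}\label{e.top}
U(H,\cdot)\le a_zH\quad\text{and}\quad V(H,\cdot)\ge(a_z+\mu/2)H\qquad\text{on }D_z.
\end{equation}

\medskip\noindent\emph{Step 4: If $z$ is good then $a_z\ge k_z-\mu/4$.}
Suppose not. Let $m_z$ be the maximum of
\[
U(0,y,s)-bs/2-\ell\eta|y-z|^2/\delta^2\qquad\text{over }|y-z|\le\delta,\ -\tau\le s\le0,
\]
attained at $(y^*,s^*)$. Since $z$ is high, $m_z\ge-\eta$. By \eqref{e.trace}, $m_z\le C\eta$, $|y^*-z|\le\delta/2$ and $|s^*|\le\tau/\ell$. The function $\varphi=m_z+bs/2+\ell\eta|y-z|^2/\delta^2$ touches the trace of $U$ from above at $(y^*,s^*)$, and on $D_z$
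\[
|\varphi|\le\ell^2\eta\ll\mu H,\qquad|\pt_s\varphi|+|D^2\varphi|\le C\ell^{11}\ll\mu/H.
\]
By \eqref{e.top} and Lemma \ref{l.slab}, $U\le\varphi+(k_z-\mu/6)x_1$ in the box $\Sa(h,h,16\ep/b)$ centered at $(y^*,s^*)$. In that box $\varphi$ is within $C\ell^{11}h^2\ll\ep$ of its linearization, whose time slope is $b/2>0$. This contradicts Lemma \ref{l.move}(i) for $-U$.

\medskip\noindent\emph{Step 5: Near contact propagates.}
We claim that if $z$ is good then
\begin{equation}\label{e.propagate}
a_z\le M+k_z-\mu/3,\qquad\text{and}\qquad\theta(z')\le\theta(z)+C\ell\ep\ \text{ for all neighbors }z'.
\end{equation}
Let $(x^*,t^*)$ attain $\theta(z)$. By \eqref{e.trace},
\[
b|t^*|+\ell\ep\cosh(|x^*-z|/\lambda)\le C\eta.
\]
So $|t^*|\le\tau/\ell$ and $|x^*-z|\le\ell\lambda\le\delta/2$. The function $\varphi=\theta(z)+2bt-\ell\ep\cosh(|x-z|/\lambda)$ touches the trace of $V$ from below at $(x^*,t^*)$. For $|x-x^*|\le2\lambda$ and $t\in[-\tau,0]$,
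\[
|\varphi|\le3\ell^2\eta\ll\mu H,\qquad|\pt_t\varphi|+|D^2\varphi|\le L+C\eta/\lambda^2\le C\ell^{14}\ll\mu/H.
\]
By \eqref{e.top} and Lemma \ref{l.slab},
\begin{equation}\label{e.force}
V\ge\varphi+(a_z+\tfrac25\mu)x_1\qquad\text{in the box }\Sa(H,\lambda,\ep)\text{ centered at }(x^*,t^*).
\end{equation}
Hence $a_z+\frac25\mu\le\pt_1V(0,x^*,t^*)\le M+k_z+\mu/100$. This is the first claim.

The second claim follows from the definition of $\theta(z')$ once we know that $|x^*-z|<\lambda$. Suppose instead that $|x^*-z|\ge\lambda$. Then $p=\nabla\varphi(x^*)$ satisfies $\ell\ep/\lambda\le|p|\le C\eta/\lambda$, and $|D^2\varphi|\le C|p|/\lambda$ within $\lambda$ of $x^*$. On the ball of radius $h+16\ep/|p|\ll\lambda$ about $x^*$, $\varphi$ differs from its linearization by at most
\[
C|p|h^2/\lambda+C\ep^2/(|p|\lambda)\le C\ell^{14}h^2+C\ep/\ell\ll\ep.
\]
Moreover $L(h+\ell\ep/|p|)\le2L\lambda\ll\mu/\ell$, and $a_z+\frac25\mu\ge k_z+\frac3{20}\mu$ by Step 4. So \eqref{e.force} contradicts Lemma \ref{l.move}(ii).

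\medskip\noindent\emph{Step 6: The first arrival at the level $U_*$.}
Let $\mathcal C$ be the set of high points joined to the origin by a chain of high neighbors. A chain without repetitions has at most $C(R/\lambda)^n$ elements, and
\[
\ell\ep(R/\lambda)^n=\ell^{-3}\delta^2\ll\eta.
\]
By \eqref{e.propagate} and induction along chains, every point of $\mathcal C$ is good.

Let $s_1$ be the first time in $[-\tau,0]$ at which the trace of $U$ is at least $U_*$ somewhere on $\bigcup_{z\in\mathcal C}Q_z$. Say this happens at $y_1\in Q_z$, with $z\in\mathcal C$. By \eqref{e.trace}, $s_1\ge-\tau/\ell$, and so $U(0,y_1,s_1)=U_*$. Each neighbor of $z$ is in $\mathcal C$ or is not high. Therefore $U(0,y,s)\le U_*$ for $|y-y_1|\le\lambda$ and $-\tau\le s\le s_1$. Apply Lemma \ref{l.slab} to $-U$ with $\varphi=-U_*$, using \eqref{e.top}. With the boundary condition at the level $U_*$ this gives
\[
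M+k_z-\mu/100\le\pt_1U(0,y_1,s_1)\le a_z+2\ep/H\le a_z+\mu/100.
\]
This contradicts \eqref{e.propagate}. Hence $\max\Phi\le E$.
\end{proof}

\section{Special cases exhibiting slow convergence}\label{s.lower}

In both examples we bound $u$ from below and $u^\ep$ from above. The bound for $u$ uses that a facet rises as a whole. The bound for $u^\ep$ uses that steps have finite speed.

\subsection{Lower barriers for the homogenized solution}

The second half of the next proof adapts the argument for openness of facets in \cite[Section 7.1]{FH}.

\begin{lemma}\label{l.path}
Let $u$ be the homogenized solution. Let $\phi$ be continuous on $\overline{B_1^+}\times[0,t_1]$, smooth and strictly subcaloric for $t>0$, with $\phi<u$ on the parabolic boundary and $\pt_1\phi>k$ on the base. Suppose that, for each $t>0$, every point of $B_1'$ is joined to a point where $\pt_1\phi>k+M$ by a path in $B_1'$ along which $\phi(\cdot,t)$ is nondecreasing. Then $\phi<u$.
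\end{lemma}

\begin{proof}
Suppose that a smooth $\varphi$ touches $u$ from below at a base point $(x_0,t_0)$, relative to times $t\le t_0$. We claim that at this point
\begin{equation}\label{e.stable}
\pt_1\varphi\le k+M,\qquad\text{and}\qquad\nabla'\varphi=0\ \text{ if }\ \pt_1\varphi>k.
\end{equation}
Add $-\varsigma x_1+Kx_1^2-|x'-x_0'|^2-(t-t_0)^2$ to $\varphi$, with $\varsigma>0$ small and $K$ large. Locally the touching becomes strict and $\varphi$ becomes strictly subcaloric. So $u^\ep-\varphi$ has local minima, relative to $t\le t_0$, at base points converging to $(x_0,t_0)$. The boundary condition there gives the first claim. The second follows from Lemma \ref{l.move}(ii) with $\mu,\ell,L$ fixed, because the box has size $O(\ep)$ and the Taylor remainder of $\varphi$ is $O(\ep^2)$.

If the lemma fails, there is a first contact time $t_0$. Let $x_0$ be any contact point at this time. It lies on the base, and $\nabla'\phi(x_0,t_0)=0$. Fix $a$ with $k<a<\pt_1\phi$ at $(x_0,t_0)$, and $K$ large. For $z\in B_1'$ near $x_0$ let $\theta(z)$ be the minimum of the strictly supercaloric function
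\[
u(x,t)-ax_1-dKx_1^2+K|x'-z|^2+K(t_0-t)
\]
over a small closed neighborhood of $(x_0,t_0)$ in $\{x_1\ge0,\ t\le t_0\}$. For $z=x_0$ the only minimizer is $(x_0,t_0)$, since $u\ge\phi$. So for $z$ near $x_0$ the minimizers are base points near $(x_0,t_0)$, and they have $x'=z$ by \eqref{e.stable}. It follows that $|\theta(z)-\theta(z')|\le K|z-z'|^2$, and so $\theta$ is constant near $x_0$. For each such $z$ there is therefore $t\le t_0$ with
\[
\phi(x_0,t_0)=u(z,t)+K(t_0-t)\ge\phi(z,t)+K(t_0-t)\ge\phi(z,t_0).
\]
Equality throughout forces $t=t_0$ and makes $z$ a contact point. Hence contact propagates along any path on which $\phi(\cdot,t_0)$ is nondecreasing. It reaches a point with $\pt_1\phi>k+M$, contradicting \eqref{e.stable}.
\end{proof}

\subsection{A long tube}

For small $\delta$ we fix a properly embedded smooth curve $\Gamma\subset\R^n$, with arclength parametrization $\gamma$, which has the following properties.
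\begin{itemize}[leftmargin=2em]
\item Outside $B_{1/2}'$ it coincides with a coordinate axis.
\item $\gamma([-S-3\delta,S+3\delta])\subset B_{1/2}'$ for some $S\ge c\delta^{1-n}$.
\item Let $\varrho=\dist(\cdot,\Gamma)$. On $\{\varrho<10\delta\}$ the nearest point $\gamma(s(x'))$ is unique, $|\nabla s|\le2$, and $|D^js|\le C_j\delta^{1-j}$, $|D^j\varrho^2|\le C_j\delta^{2-j}$ for $j\ge1$.
\end{itemize}
For $n=1$ take $\Gamma=\R$. For $n\ge2$ take a self-avoiding path in $100\delta\Z^n$ that sweeps a fixed cube row by row, join its ends to the axis, and round the corners by a fixed model at scale $\delta$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Write $\chi_{a,b}(r)=\chi\big((r/\delta-a)/(b-a)\big)$. This cutoff falls from $1$ to $0$ on $[a\delta,b\delta]$.

\subsection{A winding ridge in the initial data}

\begin{proof}[Proof of Theorem \ref{t.lower1}]
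Here $M>0$, and constants may depend on $f$. Let $\delta=\ep^{1/d}$ and $t_1=c_1\delta^2$, with $c_1$ small. Fix a smooth $a(x')\in[M/2,2M]$, equal to $M/2$ on $B'_{0.6}$ and to $2M$ outside $B'_{0.7}$. Set
\[
g(x,t)=-\delta\big(1-\chi_{1/2,1}(\varrho)\big)+a(x')x_1.
\]
Then $\|g\|_{C^{0,1}}\le C$ and $|\Delta g|\le C/\delta$.

\medskip\noindent\emph{Step 1: The homogenized ridge rises.}
The function $\Theta=\int_0^t(\pi r)^{-1/2}e^{-x_1^2/4r}\,dr$ is caloric and has $\pt_1\Theta=-1$ on the base. Fix a smooth radial $\zeta\ge0$ that vanishes on $B_{0.8}$ and equals $1$ on $\pt B_1$. For $\varsigma>0$ let
\[
\phi=g+\tfrac M4\Theta-C_1t/\delta-\delta\zeta(x)-\varsigma.
\]
For $C_1$ large it is strictly subcaloric. For $c_1$ small it is below $g$ on the parabolic boundary up to time $t_1$. On the base $\pt_1\phi=a-M/4$ is positive, and it exceeds $M$ outside $B'_{0.7}$. From a point of $B'_{0.7}$, go straight to a nearest point of $\Gamma$ and then follow $\Gamma$, stopping on reaching $\pt B'_{0.7}$. Along this path $\phi$ is nondecreasing. Lemma \ref{l.path} gives, for $c_1$ small,
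\[
u(0,\gamma(0),t_1)\ge\tfrac M2\sqrt{t_1/\pi}-C_1t_1/\delta\ge\tfrac M8\sqrt{t_1}.
\]

\noindent\emph{Step 2: The steps do not arrive in time.}
Choose $u_*\in[0,\ep)$ with $f(u_*/\ep)=M$. By continuity there is $C_2\ge1$ such that $f(u_*/\ep+y)>\frac34M-C_2y$ for all $y\ge0$. Let $\nu=C_2/\ep$. On $\{0\le x_1\le\delta,\ \varrho\le\delta,\ |s|\le S\}\times[0,t_1]$ define
\[
W=u_*+\tfrac34Mx_1+\Phi,\qquad\Phi=\ep\exp\big(-\nu x_1+C_3\nu^2t-\nu S/2\big)\cosh(\nu s).
\]
As $\nu\ge1/\delta$, $W$ is supercaloric for $C_3$ large. On the base, $\pt_1W=\frac34M-\nu\Phi<f(W/\ep)$.

By Lemma \ref{l.linear}, $u^\ep\le g+C\sqrt{c_1}\,\delta$ up to time $t_1$. For $c_1$ small this gives $W>u^\ep$ on $\{x_1=\delta\}$ and on $\{\varrho=\delta\}$. It also gives $W>u^\ep$ on $\{|s|=S\}$, where $\Phi\ge\frac\ep2e^{\nu(S/2-\delta)}\ge\delta$. At $t=0$ we have $W>g$. By first contact, $u^\ep<W$.

Finally $C_3\nu t_1=C_2C_3c_1\delta^{1-n}\le S/2$ for $c_1$ small. So $u^\ep(0,\gamma(0),t_1)\le2\ep$, which together with Step 1 proves the theorem.
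\end{proof}

\subsection{A winding channel maintained by the load}

In this example the load maintains the walls of a channel around $\Gamma$. Steps created at $\gamma(0)$ must run the length of the channel before they can raise the surrounding facet.

\begin{proof}[Proof of Theorem \ref{t.lower2}]
Let $\delta=c_*\ep^{1/(d+1)}$, with $c_*$ a small dimensional constant.

\medskip\noindent\emph{Step 1: The data.}
Let $\Lambda=\chi(|s|/S)$ and $\Lambda_1=\chi_{1,2}(|s|-S)$, so that $\Lambda\le\Lambda_1$. Define
\begin{gather*}
\beta=\delta^2\Lambda\,\chi_{2,3}(\varrho),\qquad\psi=\Lambda\,\chi_{1/2,1}(\varrho)+\Lambda_1\big(1-\chi_{1/2,1}(\varrho)\big)\chi_{4,5}(\varrho),\\
\Wa=\{\delta\le\varrho\le4\delta,\ |s|\le S+\delta\}.
\end{gather*}
The set $\Wa$ is the wall. If $x'\notin\Wa$, then on $B'_{\delta/4}(x')$ either $\beta=0$ or $\beta=\delta^2\Lambda$. Hence
\begin{equation}\label{e.lane}
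\mathop{\rm osc}_{B'_{\delta/4}(x')}\beta\le C\delta^3/S\le C\delta^{d+1}\le\ep\qquad\text{for }x'\notin\Wa.
\end{equation}

Let $\Ea$ denote the bounded harmonic extension to $\{x_1>0\}$. On the base put $\sigma=\pt_1\Ea\beta$ and $q=-\delta^2\pt_1\Ea\psi$. By scaling, $|D^j\Ea\beta|+\delta^2|D^j\Ea\psi|\le C\delta^{2-j}$ for $j\le2$. We have $0\le\psi\le1$, and $\psi=1$ on $\Wa\cup\{\gamma(0)\}$. Since $n\ge2$, each point of this set lies within $C\delta$ of a ball of radius $\delta$ on which $\psi=0$. At such a point
\[
q(x')=c_n\delta^2\int_{\R^n}\frac{1-\psi(y)}{|y-x'|^d}\,dy\ge c_0\delta.
\]
Let $\Psi=\min\{1,K\dist(\cdot,\Wa)/\delta\}$, with $K=K(d)\ge1$ so large that $q\ge c_0\delta/2$ where $\Psi<1$. Note that $\Psi(\gamma(0))=1$. Put $\mu=\delta/(64\pi d)$ and $\kappa=\vartheta c_0\delta/8$, where $\vartheta\in(0,1)$ is a dimensional constant so small that $\vartheta|q|+2\kappa<\mu$. The data are
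\[
f(z)=\mu\sin(2\pi z),\qquad k=\sigma+\kappa-\mu\Psi,\qquad g=t+x_1^2/2+\Ea\beta.
\]
They satisfy \eqref{e.data} with $A=A(d)$, and $M=\mu$. The function $g$ is caloric, and $\pt_1g-k=\mu\Psi-\kappa$ on the base.

\medskip\noindent\emph{Step 2: The homogenized solution gets ahead of $g$.}
Fix a smooth, radial, nonincreasing $\zeta(x')$, equal to $1$ on $B'_{3/4}$ and to $0$ outside $B'_{0.9}$. For $c_2$ small, $Z=c_2t\zeta-x_1+x_1^2/2$ is strictly subcaloric, and it is nonpositive on the parabolic boundary. For $\varsigma>0$ let
\[
\phi=g-\vartheta\delta^2\Ea\psi+\kappa Z-\varsigma.
\]
On the base $\pt_1\phi-k=\mu\Psi+\vartheta q-2\kappa$. This is positive everywhere, and it exceeds $M$ at $\gamma(0)$.

Up to a function of time, the trace of $\phi$ is $\beta-\vartheta\delta^2\psi+c_2\kappa t\zeta$. The following moves lead from any point to $\gamma(0)$ without decreasing it. First move radially into $\overline{B'_{0.6}}$. The remaining moves stay in $B'_{3/4}$, where $\zeta=1$.
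\begin{itemize}[leftmargin=2em]
\item If $\varrho\le4\delta$, move straight to the nearest point of $\Gamma$. Then $\beta$ does not decrease and $\psi$ does not increase.
\item If $\varrho>4\delta$, move along a normal of $\Gamma$ to $\{\varrho=5\delta\}$. Move within that surface until $|s|\ge S+2\delta$, and then straight to $\Gamma$. All along, $\beta=0$ and $\psi$ does not increase.
\item On $\Gamma$ we have $\beta-\vartheta\delta^2\psi=(1-\vartheta)\delta^2\Lambda$. Follow $\Gamma$ to $\gamma(0)$.
\end{itemize}
By Lemma \ref{l.path},
\begin{equation}\label{e.ahead}
(u-g)(0,\gamma(0),1)\ge c_2\kappa-\delta^2\ge c\delta.
\end{equation}

\noindent\emph{Step 3: The oscillating solution does not.}
We claim that $m=\max(u^\ep-g)\le\delta^{3/2}$. Suppose not. The function $u^\ep-g$ is caloric, vanishes on the parabolic boundary, and has Neumann data bounded by $3\mu$. By the maximum principle and Lemma \ref{l.linear}, $m$ is attained at a base point $(x_0,t_0)$ with $|x_0|<1-\delta$ and $t_0>\delta^2$.

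Suppose $x_0\in\Wa$. There $\pt_1g=k-\kappa$ and $\pt_tg=1$. Take $\ell=|\log\ep|$ and $h=4d\ell^2\ep/\kappa$. Then $h^2=o(\ep)$ and $h=o(\kappa)$, while $D^2g$ and $\nabla k$ are bounded. So the touching of $u^\ep$ by $g+m$ contradicts Lemma \ref{l.move}(i) for $-u^\ep$, with $\kappa/2$ in place of $\mu$.

Suppose $x_0\notin\Wa$. Let $u_0=u^\ep(x_0,t_0)$, and choose $u_*\in[u_0-2\ep,u_0-\ep)$ with $f(u_*/\ep)=\mu$. Let $\nu=2\pi\mu/\ep$. In the box $\Sa(16\ep/\kappa,\delta/4,4\ep)$ centered at $(x_0,t_0)$ define
\[
W=u_*+g(x,t)-g(0,x',t)+\tfrac\kappa2x_1-C_4x_1^2+\Phi,\qquad\Phi=\tfrac\ep2e^{-\nu x_1+d\nu^2(t-t_0)}\cosh(\nu|x'-x_0'|).
\]
For $C_4$ large $W$ is supercaloric. On the base,
\[
\pt_1W\le k+\mu-\kappa/2-\nu\Phi<k+f(W/\ep).
\]
By \eqref{e.lane} and $\ep=o(\delta^2)$,
\[
W-u^\ep\ge W-g-m\ge-3\ep+(t_0-t)+\tfrac\kappa4x_1+\Phi.
\]
The right side is positive at $t=t_0-4\ep$ and at $x_1=16\ep/\kappa$. It is also positive for $|x'-x_0'|=\delta/4$. Indeed $4d\nu\ep=\delta/8$, so there $\Phi\ge\frac\ep4e^{\nu\delta/16}$, and $\nu\delta\to\infty$. By first contact $u^\ep<W$ in the box. But $W(x_0,t_0)=u_*+\ep/2<u_0$.

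This contradiction proves the claim. With \eqref{e.ahead} it gives $(u-u^\ep)(0,\gamma(0),1)\ge c\delta-\delta^{3/2}$, and the theorem follows.
\end{proof}

\appendix
\section{Some regularity estimates}\label{s.app}

Let $G(x,y,t)$ be the Dirichlet heat kernel of $B_1$. We use the classical bound
\[
G+t^{1/2}|\nabla_xG|+t|\pt_tG|\le Ct^{-d/2}e^{-c|x-y|^2/t}\qquad(0<t\le T),
\]
see \cite[Chapter IV]{LSU}. Symmetry and the semigroup property give the corresponding bounds for $\nabla_yG$, $\nabla_x\nabla_yG$ and $\pt_t\nabla_yG$.

\begin{proof}[Proof of Lemma \ref{l.linear}]
Reflect $w$ and $g$ evenly in $x_1$. With $G=G(x,y,t-s)$,
\[
(w-g)(x,t)=-\int_0^t\!\!\int_{B_1}\big(G\,\pt_sg+\nabla_yG\cdot\nabla g\big)\,dy\,ds-2\int_0^t\!\!\int_{B_1'}G\,\pt_1w\,dy'\,ds.
\]
The spatial integrals of the absolute values of these kernels are $O((t-s)^{-1/2})$. They are $O((t-s)^{-1})$ after one derivative in $x$, and $O((t-s)^{-3/2})$ after one derivative in $t$. To estimate an increment $\xi$ in space, split the time integral at $t-s=|\xi|^2$. For an increment $\tau$ in time, split it at $t-s=\tau$.
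\end{proof}

\begin{proof}[Proof of Lemma \ref{l.time}]
The spatial estimate follows from Lemma \ref{l.linear}. Write $u=u^\ep$. We first show that
\begin{equation}\label{e.ut}
|\pt_tu|\le Ct^{-1/2}+Cm(x_1),\qquad m(x_1)=x_1^{-1}\min\{1,(x_1/\ep)^\alpha\}.
\end{equation}
After even reflection, write $u=u_0+u_1+u_2$. Here $u_0$ is the heat flow in $\R^d$ of a Lipschitz extension of $g(\cdot,0)$, so $|\pt_tu_0|\le Ct^{-1/2}$. The function $u_1$ is caloric in $B_1$, with zero initial data and lateral data $g-u_0$. The time derivative of these data is $O(t^{-1/2})$. The exit time of Brownian motion from $B_1$ has density $-\pt_t\int G\,dy\le C/t$ and total mass one. Hence $|\pt_tu_1|\le Ct^{-1/2}$. Finally $u_2$ is the potential of the Neumann data $\sigma=\pt_1u$, and
\[
-\tfrac12\pt_tu_2=\int_{B_1'}G(x,y',t)\sigma(y',t)\,dy'+\int_0^t\!\!\int_{B_1'}\pt_sG(x,y',s)\big[\sigma(y',t-s)-\sigma(y',t)\big]\,dy'\,ds.
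\]
By Lemma \ref{l.linear} and \eqref{e.data}, the bracket is bounded by $C\min\{1,(\sqrt s/\ep)^\alpha\}$. Integrating this against $s^{-3/2}e^{-cx_1^2/s}$ gives \eqref{e.ut}.

Fix $0<K<\sqrt T$, and let $w(x,t)=u(x,(\sqrt t+K)^2)-u(x,t)$ for $\sqrt t\le\sqrt T-K$. We must show that $|w|\le C|\log\ep|^2(K+\ep)$. On the spherical boundary $|w|\le CK$. For $t\le t_0=\max\{K,\ep\}^2$, Lemma \ref{l.linear} gives $|w|\le C(K+\ep)$. Let $t_j=2^jt_0$. For $t\in[t_j,t_{j+1}]$, \eqref{e.ut} gives
\[
|\pt_tw-\Delta w|=\frac K{\sqrt t}\big|\pt_tu(x,(\sqrt t+K)^2)\big|<N(x_1):=CKt_j^{-1/2}\big(t_j^{-1/2}+m(x_1)\big).
\]
Put $K'=K|\log\ep|$. The integral of $N$ over any interval of length $\sqrt{t_j}$ is at most $CK't_j^{-1/2}$. Let $P(x_1,t)$ solve $\pt_tP-\pt_1^2P=N$ on the half line, with $P=0$ at $x_1=0$ and at $t=t_j$. The half line heat kernel gives $0\le P\le CK'$ and $\pt_1P(0,t)\le CK't_j^{-1/2}$ for $t\le t_{j+1}$.

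Suppose $|w|\le E$ on the parabolic boundary of this time interval, and let
\[
Z=\bar c+P-C_1K'\operatorname{erf}\big(x_1/(2\sqrt t)\big),\qquad\bar c\in\ep\Z\cap(E+C_1K',\,E+C_1K'+\ep].
\]
At a first contact of $w$ with $Z$ on the base we would have $w=\bar c\in\ep\Z$. The $f$ terms in $\pt_1w$ then cancel, so $\pt_1Z\ge\pt_1w\ge-CK$. This is false for $C_1$ large. Hence $w<Z$, and likewise $-w<Z$. So the bound on $|w|$ grows by at most $CK'+\ep$ on each interval, and there are at most $C|\log\ep|$ intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.slab}]
The function $w=v-\varphi-ax_1+\frac K2x_1(H-x_1)$ is supercaloric. It is nonnegative on the two faces and at least $-e^\ell$ everywhere. By translation it suffices to estimate $w(x_1,0,0)$, using the box $\Sa(H,\ell^2H,\ell^2H^2)$. Let $\Omega$ be the caloric measure of the lateral and initial boundary of this box, so that $w\ge-e^\ell\Omega$. Comparison with the supercaloric function
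\[
2\sin\Big(\frac{\pi(x_1+H)}{3H}\Big)\Big[e^{-\ell^2-t/H^2}+\frac{\cosh(|x'|/(dH))}{\cosh(\ell^2/d)}\Big]
\]
gives $\Omega\le Ce^{-c\ell^2}$ in $\Sa(H,H,H^2)$. The boundary gradient estimate then gives $\Omega(x_1,0,0)\le Ce^{-c\ell^2}x_1/H\le e^{-2\ell}x_1$.
\end{proof}

\end{document}
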